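\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}

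\title[Cell Decompositions via Initial Subrepresentations]{Cell Decompositions for Rank Two Quiver Grassmannians\\ via Initial Subrepresentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Rupel and Weist that the quiver Grassmannians of exceptional and of truncated preprojective representations of a generalized Kronecker quiver have cell decompositions.
  The proof uses no torus actions, no smoothness results and no passage to the universal cover.
  All of its geometry is contained in one elementary statement about initial subrepresentations, which is applied twice.
  The same argument works in any characteristic and for every bipartite quiver without leaves.
\end{abstract}

\setcounter{tocdepth}{2}
\maketitle
\tableofcontents

\section{Introduction}

\noindent The subrepresentations of dimension vector $\bfe$ of a quiver representation $M$ form a projective variety $\Gr_\bfe(M)$, called a quiver Grassmannian.
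For arbitrary $M$ this can be any projective variety \cite{rei}.
For exceptional $M$, however, its Euler characteristic is a coefficient of a cluster variable \cite{cc,ck}, and it is expected to have a cell decomposition.
This expectation has been confirmed for quivers of finite and affine type, see \cite{ce,cefr}.
For the generalized Kronecker quivers $K(n)$, which are wild when $n\ge3$, it is the main theorem of Rupel and Weist \cite{rw}.

Their proof has two stages.
First, a sequence of $\CC^*$-actions leads from $K(n)$ through a tower of abelian coverings to the universal covering $\widetilde{K(n)}$.
The quiver Grassmannians are shown to be smooth at each step so that the theorem of Bia\l{}ynicki-Birula \cite{bb} applies.
Second, the cells on $\widetilde{K(n)}$ are built recursively along Caldero-Chapoton maps.
Here the empty fibers are located by means of explicit kernels, an orthogonality property and Auslander-Reiten sequences, and they are followed through the recursion with the help of admissible sequences of subsets.

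In this paper we keep the recursion and remove most of what surrounds it.
Three observations make this possible.
The recursion does not need a tree, but only a quiver without parallel arrows, and a single $\ZZ$-grading provides one.
Next, the passage to graded subrepresentations and the Caldero-Chapoton map are two instances of taking initial terms.
Cells can be lifted along any such map by solving a triangular system of linear equations, provided certain $\Ext$-groups vanish.
Finally, the statement to prove by induction is that certain quotient maps pull back cell decompositions.
This property is stable under composition, so no record of the individual cells has to be kept.

Several ideas are taken from earlier work.
The truncated preprojectives, the sequences \eqref{eq:pruning}, the isomorphism \eqref{eq:shift} and the idea of keeping the cells compatible with quotient maps are due to Rupel and Weist.
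Lemma~\ref{le:fibers} is a version of their criterion for empty fibers, in the form given to it by Cerulli Irelli, Esposito, Franzen and Reineke \cite[Section 3]{cefr}.
Solving equations one degree at a time is the method of Goresky, Kottwitz and MacPherson for affine Springer fibers \cite{gkm}.
Ringel \cite{rin} studies the preprojectives of bipartite trees without leaves with the reflection functor used here.
No result of these papers is assumed.
Beyond textbook material, we use only the Quillen-Suslin theorem \cite{qui}: every algebraic vector bundle on an affine space is trivial.

We proceed as follows.
Section~\ref{sec:graded} fixes notation for graded representations.
Section~\ref{sec:reps} introduces truncated preprojectives for any bipartite quiver without leaves and proves the two homological facts about them which we need.
Section~\ref{sec:QG} contains the lifting result, Proposition~\ref{pro:lifting}, and the induction.
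The outcome is Theorem~\ref{thm:general}, which reads as follows.
\begin{thm}
  Let $Q$ be a locally finite quiver in which every vertex is a source or a sink and meets at least two arrows.
  Over any algebraically closed field, all quiver Grassmannians of truncated preprojective representations of $Q$ have cell decompositions.
\end{thm}
Write $P_1,P_2,\ldots$ for the indecomposable preprojective representations of $K(n)$.
In Theorem~\ref{thm:kronecker} we specialize to $K(n)$ and $\widetilde{K(n)}$ and recover \cite[Theorems 4.20 and 4.21]{rw} in full. In particular, we obtain the following.
\begin{thm}[Rupel-Weist]
  Let $n\ge2$ and $m\ge1$.
  For a subspace $V\subsetneq\Hom(P_m,P_{m+1})$, let $P_{m+1}^V$ be the cokernel of the evaluation map $P_m\otimes V\to P_{m+1}$.
  Then $\Gr_\bfe(P_{m+1}^V)$ has a cell decomposition for every $\bfe$.
  So do all quiver Grassmannians of exceptional representations of $K(n)$.
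\end{thm}
\noindent The combinatorial labelings of the cells in \cite[Section 5]{rw} are not discussed here.

\section{Graded Representations}
\label{sec:graded}

\noindent We work over an algebraically closed field $\kk$, and all varieties are reduced.
A quiver $Q=(Q_0,Q_1)$ may be infinite, but each vertex $a$ meets only a finite set $E(a)$ of arrows.
Representations have finite total dimension.
For representations $X$ and $Y$, the space $\Ext(X,Y)$ is the cokernel of
\[d_{X,Y}:\bigoplus_{a\in Q_0}\Hom_\kk(X_a,Y_a)\to\bigoplus_{\alpha\in Q_1}\Hom_\kk(X_{s(\alpha)},Y_{t(\alpha)}),\qquad h\mapsto\big(h_{t(\alpha)}X_\alpha-Y_\alpha h_{s(\alpha)}\big)_\alpha.\]
Consequently, for subrepresentations $W\subset X$ and $U\subset Y$, the natural map
\begin{equation}
  \label{eq:surjective}
  \Ext(X,Y)\to\Ext(W,Y/U)\quad\text{is surjective.}
\end{equation}

\begin{definition}
  Given a \emph{weight function} $w:Q_1\to\ZZ$, let $Q^w$ be the quiver with vertices $Q_0\times\ZZ$ and arrows $(\alpha,i):(s(\alpha),i)\to(t(\alpha),i+w(\alpha))$ for $\alpha\in Q_1$ and $i\in\ZZ$.
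\end{definition}
A representation of $Q^w$ is the same thing as a representation of $Q$ on $\ZZ$-graded spaces in which each $\alpha$ acts by a homogeneous map of degree $w(\alpha)$.
We write $F$ for the functor which forgets the grading.
If parallel arrows of $Q$ have distinct weights, then $Q^w$ has no parallel arrows.

For representations $X$ and $Y$ of $Q^w$, the map $d_{FX,FY}$ is a direct sum of maps $d^j_{X,Y}$, $j\in\ZZ$.
Here $d^j_{X,Y}$ takes tuples of maps of degree $j$ to tuples whose entry at $\alpha$ has degree $w(\alpha)+j$.
Setting $\Ext_j(X,Y):=\coker d^j_{X,Y}$, we get
\begin{equation}
  \label{eq:graded ext}
  \Ext(FX,FY)=\bigoplus_{j\in\ZZ}\Ext_j(X,Y).
\end{equation}

\section{Representation Theory of Bipartite Quivers}
\label{sec:reps}

\noindent From now on, every vertex $a$ of $Q$ is a source or a sink and satisfies $|E(a)|\ge2$.
These conditions pass to $Q^{op}$ and to $Q^w$.
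We treat representations of $Q$ and of $Q^{op}$ on an equal footing, and the words source and sink refer to the orientation carried by the representation at hand.

\subsection{Reflection Functors}

Let $\Sigma$ be the reflection functor \cite{bgp} at all sources $a$, and let $\Omega$ be the reflection functor at all sinks $b$:
\[(\Sigma X)_a=\coker\Big(X_a\to\bigoplus_{\alpha\in E(a)}X_{t(\alpha)}\Big),\qquad(\Omega X)_b=\ker\Big(\bigoplus_{\alpha\in E(b)}X_{s(\alpha)}\to X_b\Big).\]
The remaining spaces are unchanged.
All arrows are reversed, and they act through the inclusions of, respectively the projections to, the summands.
Put $\tau=\Omega^2$.
The next lemma is classical, its second part being the Auslander-Reiten formula (cf.\ \cite{brb}).
In our setting it takes only a few lines.
\begin{lemma}
  \label{le:duality}
  The functor $\Sigma$ is left adjoint to $\Omega$, so that $\Sigma$ is right exact and $\Omega$ is left exact.
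  Moreover, $\Ext(X,Y)^*\cong\Hom(Y,\tau X)$.
\end{lemma}
\begin{proof}
  Let $Y$ be a representation of $Q$ and $Z$ one of $Q^{op}$.
  A morphism $\Sigma Y\to Z$, and likewise a morphism $Y\to\Omega Z$, amounts to linear maps $\varphi_b:Y_b\to Z_b$ at the sinks of $Q$ such that
  \begin{equation}
    \label{eq:adjunction}
    \sum_{\alpha\in E(a)}Z_\alpha\varphi_{t(\alpha)}Y_\alpha=0\quad\text{for each source $a$ of $Q$.}
  \end{equation}
  This is the adjunction.
  The trace pairing identifies $(\coker d_{X,Y})^*$ with the space of tuples $g_\alpha:Y_{t(\alpha)}\to X_{s(\alpha)}$ satisfying $\sum_{\alpha\in E(b)}X_\alpha g_\alpha=0$ at each sink $b$ and $\sum_{\alpha\in E(a)}g_\alpha Y_\alpha=0$ at each source $a$.
  The first condition says that the $g_\alpha$ are the components of maps $\varphi_b:Y_b\to(\Omega X)_b$.
  The second is then \eqref{eq:adjunction} for $Z=\Omega X$.
\end{proof}

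Let $\cC$ be the class of indecomposable representations whose total dimension at the sinks is at least their total dimension at the sources.
\begin{lemma}
  \label{le:reflection}
  For $X\in\cC$, the unit $X\to\Omega\Sigma X$ is an isomorphism and $\Sigma X\in\cC$.
  The functor $\Sigma$ is fully faithful on $\cC$ and preserves short exact sequences with terms in $\cC$.
\end{lemma}
\begin{proof}
  At a source $a$, the kernel of $X_a\to\bigoplus_{\alpha\in E(a)}X_{t(\alpha)}$ is a direct summand of $X$ supported at $a$, hence zero.
  This gives $X\cong\Omega\Sigma X$.
  Full faithfulness follows by adjunction, and exactness by the snake lemma.
  In particular, $\Sigma X$ is indecomposable.
  If $X$ has total dimension $p$ at the sinks and $q\le p$ at the sources, then $\Sigma X$ has total dimension $p$ at its sources and $\sum_{b\text{ sink}}|E(b)|\dim X_b-q\ge 2p-q\ge p$ at its sinks.
\end{proof}

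\subsection{Truncated Preprojectives}

We write $S_b$ for the simple representation at $b$, always taken in the orientation in which $b$ is a sink.
\begin{definition}
  Let $a$ be a vertex and $\varnothing\ne J\subset E(a)$, and take the orientation in which $a$ is a source.
  The \emph{star} $S(a,J)$ has a basis consisting of a vector $v$ at $a$ and a vector $v_\alpha$ at $t(\alpha)$ for each $\alpha\in J$.
  An arrow $\alpha\in J$ sends $v$ to $v_\alpha$, and all other arrows act by zero.
  For $k\ge0$, we call $T_k(a,J):=\Sigma^kS(a,J)$ a \emph{truncated preprojective of level $k$}.
\end{definition}
The stars and the simples $S_b$ lie in $\cC$, hence so do their images under $\Sigma^k$.
If the arrow $\beta$ joins $a$ and $b$, then the definition of $\Sigma$ gives $\Sigma S_b\cong S(b,E(b))$ and $\Sigma S(a,\{\beta\})\cong S(b,E(b)\setminus\{\beta\})$.
For $k\ge1$, it follows that
\begin{equation}
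  \label{eq:shift}
  \Sigma^kS_b\cong T_{k-1}(b,E(b))\qquad\text{and}\qquad T_k(a,\{\beta\})\cong T_{k-1}(b,E(b)\setminus\{\beta\}).
\end{equation}
Now suppose $\beta\in J$ and $|J|\ge2$.
The vector $v_\beta$ spans a copy of $S_b$ in $S(a,J)$, with quotient $S(a,J\setminus\{\beta\})$.
Applying $\Sigma^k$ yields an exact sequence
\begin{equation}
  \label{eq:pruning}
  0\longrightarrow P\longrightarrow T\stackrel{\pi}{\longrightarrow}T'\longrightarrow0,\qquad P=\Sigma^kS_b,\quad T=T_k(a,J),\quad T'=T_k(a,J\setminus\{\beta\}).
\end{equation}
It does not split, since $T$ is indecomposable.
We call $\pi$ a \emph{pruning of level $k$}.

\begin{lemma}
  \label{le:vanishing}
  Let $W\subsetneq T_k(a,J)$ be a proper subrepresentation.
  Then $\Ext(W,Z)=0$ whenever $Z$ is a quotient of a representation of the form $\Sigma^kY$.
\end{lemma}
\begin{proof}
  Write $S=S(a,J)$.
  By left exactness, $\Omega^kW$ is a subrepresentation of $\Omega^k\Sigma^kS\cong S$.
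  It is proper: otherwise the unit $S\to\Omega^k\Sigma^kS$ would factor through $\Omega^kW$, and by adjunction the identity of $\Sigma^kS$ would factor through $W$.
  As $v$ generates $S$, the representation $\Omega^kW$ vanishes at all sources, and so $\Omega^{k+1}W=0$.
  Lemma~\ref{le:duality} now gives $\Ext(W,\Sigma^kY)^*\cong\Hom(Y,\Omega^{k+2}W)=0$, and we conclude by \eqref{eq:surjective}.
\end{proof}

The next lemma is the only step at which parallel arrows are an obstacle.
\begin{lemma}
  \label{le:generator}
  Assume that $Q$ has no parallel arrows.
  In the situation of \eqref{eq:pruning}, the following hold.
  \begin{enumerate}
    \item The space $\Hom(P,\tau T')$ is one-dimensional.
    \item For $k\ge2$, we have $\tau T'\cong T_{k-2}(a,J\setminus\{\beta\})$, and $\Hom(P,\tau T')$ is spanned by a composite of isomorphisms and prunings of level less than $k$.
  \end{enumerate}
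\end{lemma}
\begin{proof}
  With $S'=S(a,J\setminus\{\beta\})$, Lemmas~\ref{le:duality} and~\ref{le:reflection} give
  \[\Hom(P,\tau T')\cong\Hom(S_b,\Omega^{k+2}\Sigma^kS')\cong(\Omega^2S')_b=(\Omega S')_b=\ker\Big(\bigoplus_{\alpha\in E(b)}S'_{s(\alpha)}\to S'_b\Big).\]
  Since $\beta$ is the only arrow between $a$ and $b$, this is the kernel of $\kk\to0$, which proves (1).
  For $k\ge2$, Lemma~\ref{le:reflection} identifies $\tau T'$.
  Using \eqref{eq:shift}, we obtain
  \[P\cong T_{k-1}(b,E(b))\twoheadrightarrow T_{k-1}(b,\{\beta\})\cong T_{k-2}(a,E(a)\setminus\{\beta\})\twoheadrightarrow T_{k-2}(a,J\setminus\{\beta\})\cong\tau T',\]
  where both surjections are (possibly empty) composites of prunings.
  This map is surjective, hence nonzero.
\end{proof}

\subsection{Generalized Kronecker Quivers}

Let $K(n)$, $n\ge2$, be the quiver with arrows $\alpha_1,\ldots,\alpha_n:2\to1$.
In this subsection we identify it with its opposite by exchanging the vertices.
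It is well known that its exceptional representations are the preprojectives $P_m=\Sigma^{m-1}S_1$, $m\ge1$, and their duals $I_m$.
Set $d(m,r)=\udim P_{m+1}-r\,\udim P_m$.

For $g\in\GL_n(\kk)$, let $g.X$ be the representation with the same spaces as $X$ and the maps $\sum_jg_{ij}X_{\alpha_j}$, $1\le i\le n$.
Clearly $X$ and $g.X$ have the same subrepresentations.
Passing from $X$ to $g.X$ composes the map $X_2\to X_1^n$ with the automorphism $g$ of $X_1^n$, and therefore $\Sigma(g.X)\cong g^{-T}.\Sigma X$.
\begin{lemma}
  \label{le:kronecker}
  Let $m\ge1$ and $0\le r<n$.
  Let $X$ be either $P_{m+1}^V$ with $\dim V=r$, or any indecomposable representation of dimension vector $d(m,r)$.
  Then $X\cong g.T_{m-1}(2,J)$ for some $g\in\GL_n(\kk)$, where $J=\{\alpha_1,\ldots,\alpha_{n-r}\}$.
\end{lemma}
\begin{proof}
  It suffices to show $X\cong\Sigma^{m-1}Y$, where $Y$ has dimension vector $(n-r,1)$ and is generated by $Y_2$.
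  Indeed, such a $Y$ is given by $n$ vectors spanning $Y_1$, so Gaussian elimination gives $Y\cong g.S(2,J)$ for some $g$.

  The functor $\Sigma^{m-1}$ preserves cokernels and identifies $\Hom(P_1,P_2)$ with $\Hom(P_m,P_{m+1})$.
  For $X=P_{m+1}^V$, we may thus take $Y$ to be the quotient of $P_2$ by an $r$-dimensional subspace at the sink.

  In the second case, note that $\Sigma$ acts on dimension vectors in $\cC$ by the linear bijection $(p,q)\mapsto(np-q,p)$.
  Hence $d(m,r)=\udim T_{m-1}(2,J)$, and in particular $X_2\ne0$.
  The map $X_2^n\to X_1$ is then surjective, since a complement to its image would be a direct summand of $X$.
  For $m=1$ we are done.
  For $m\ge2$, surjectivity gives $X\cong\Sigma\Omega X$ and $\udim\Omega X=d(m-1,r)$.
  By adjunction $\End(\Omega X)\cong\End(X)$, so $\Omega X$ is indecomposable and induction applies.
\end{proof}

\section{Quiver Grassmannians}
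\label{sec:QG}

\noindent A \emph{cell} in a variety is a locally closed subvariety isomorphic to an affine space.
A \emph{cell decomposition} of an arbitrary subset $Z$ of the variety is a partition of $Z$ into cells $C_1,\ldots,C_l$, $l\ge0$, such that each $C_1\cup\cdots\cup C_i$ is closed in $Z$.
If one exists, we say that $Z$ is \emph{paved}.
We use the following immediate facts without comment.
Finite sets are paved.
A set is paved if it has a finite filtration by closed subsets with paved differences.
Products of paved sets are paved.
Since cells are connected, an open and closed subset of a paved set is paved.

Write $\Gr(M)=\bigsqcup_\bfe\Gr_\bfe(M)$.
This variety is paved exactly when all $\Gr_\bfe(M)$ are, and $0$ and $M$ are isolated points of it.

\subsection{Initial Subrepresentations}

Fix a weight function $w$.
Let $M$ be a representation of $Q$ on graded spaces $M_a=\bigoplus_iM_a^i$ such that each $M_\alpha$ is a sum of homogeneous maps of degrees at least $w(\alpha)$.
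The components of degree exactly $w(\alpha)$ define a representation $\ini M$ of $Q^w$.
For a subspace $N_a\subset M_a$, let $\ini N_a$ be the span of the lowest nonzero homogeneous components of its vectors.
This is a graded subspace of the same dimension as $N_a$.
If $N$ is a subrepresentation of $M$, then $\ini N$ is a subrepresentation of $\ini M$.
We obtain a map, in general not continuous,
\[\ini:\Gr(M)\to\Gr(\ini M).\]

\begin{proposition}
  \label{pro:lifting}
  Let $Z\subset\Gr(\ini M)$ be a paved subset such that $\Ext_j\big(L,(\ini M)/L\big)=0$ for all $L\in Z$ and all $j>0$.
  Then $\ini^{-1}(Z)$ is paved.
\end{proposition}
\begin{proof}
  Fixing the dimension vector of $\ini N$ is the same as fixing the numbers $\dim(N_a\cap M_a^{\ge i})$.
  These are upper semicontinuous in $N$, so their common level sets are the differences of a finite filtration of $\Gr(M)$ by closed subsets.
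  On each level set the spaces $N_a\cap M_a^{\ge i}$ form vector bundles, so that $\ini$ is a morphism there.
  It is therefore enough to show that $\ini^{-1}(C)$ is an affine space for each cell $C\subset Z$.

  Since $C$ is affine, the tautological graded subbundles $L_a\subset C\times M_a$ have graded complements $L'_a$.
  Over a point $L\in C$, a subspace $N_a$ satisfies $\ini N_a=L_a$ if and only if it is the graph of a map
  \[h_a=\sum_{j>0}h_a^j:L_a\to L'_a,\qquad h_a^j\text{ homogeneous of degree }j.\]
  Indeed, $\ini N_a=L_a$ forces $N_a\cap L'_a=0$, so $N_a$ is the graph of some $h_a$.
  For homogeneous $x\in L_a$, the lowest component of $x+h_a(x)$ lies in $L_a$, so $h_a(x)$ involves only degrees above that of $x$.
  The converse is clear.
  Both $N\mapsto(L,h)$ and $(L,h)\mapsto N$ are morphisms.

  Write $M_\alpha=\left(\begin{smallmatrix}A_\alpha&B_\alpha\\ R_\alpha&D_\alpha\end{smallmatrix}\right)$ with respect to $L\oplus L'$.
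  The graph of $h$ is a subrepresentation if and only if
  \[h_{t(\alpha)}A_\alpha-D_\alpha h_{s(\alpha)}=R_\alpha-h_{t(\alpha)}B_\alpha h_{s(\alpha)}\qquad\text{for all }\alpha\in Q_1.\]
  All four blocks have degrees at least $w(\alpha)$.
  In degree $w(\alpha)$, the block $R_\alpha$ vanishes, while $A_\alpha$ and $D_\alpha$ give the structure maps of $L$ and $(\ini M)/L$.
  Hence the equations are empty in degrees up to $w(\alpha)$, and their components of degree $w(\alpha)+j$, $j>0$, read
  \[d^j(h^j)=\rho^j(L,h^1,\ldots,h^{j-1}).\]
  Here $d^j=d^j_{L,(\ini M)/L}$ is a map of vector bundles on $C$, and $\rho^j$ depends regularly on its arguments.
  By assumption, $d^j$ is surjective on every fiber.
  As $C$ is affine, it has a right inverse $\sigma^j$.
  The solutions are thus given recursively by
  \[h^j=\sigma^j\rho^j(L,h^1,\ldots,h^{j-1})+z^j,\qquad z^j\in\ker d^j\text{ arbitrary}.\]
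  This triangular substitution identifies $\ini^{-1}(C)$ with the total space of the vector bundle $\bigoplus_{j>0}\ker d^j$ on $C$.
  By the Quillen-Suslin theorem, that is an affine space.
\end{proof}

The first application is to the Caldero-Chapoton map \cite{cc} of an arbitrary exact sequence $0\to P\to T\xrightarrow{\pi}T'\to0$, namely
\[\Psi:\Gr(T)\to\Gr(P)\times\Gr(T'),\qquad N\mapsto\big(N\cap P,\pi(N)\big).\]
\begin{corollary}
  \label{cor:CC}
  If $Z\subset\Gr(P)\times\Gr(T')$ is paved and $\Ext(W,P/U)=0$ for all $(U,W)\in Z$, then $\Psi^{-1}(Z)$ is paved.
\end{corollary}
\begin{proof}
  Take $w=0$, and grade $T_a$ by placing $P_a$ in degree $1$ and a complement in degree $0$.
  Then $\Gr(\ini T)=\Gr(P)\times\Gr(T')$ and $\ini=\Psi$.
  At $L=(U,W)$, the group $\Ext_j\big(L,(\ini T)/L\big)$ is $\Ext(W,P/U)$ for $j=1$ and zero for $j>1$.
\end{proof}

\subsection{Cell Decompositions}

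We begin with quivers without parallel arrows.
For a pruning, Corollary~\ref{cor:CC} then applies at every point in the image of $\Psi$.
\begin{lemma}
  \label{le:fibers}
  Assume that $Q$ has no parallel arrows.
  Consider the sequence \eqref{eq:pruning}, let $f$ span $\Hom(P,\tau T')$, and let $(U,W)\in\Gr(P)\times\Gr(T')$.
  \begin{enumerate}
    \item If $W\ne T'$ or $f(U)\ne0$, then $\Ext(W,P/U)=0$.
    \item If $W=T'$ and $f(U)=0$, then $\Psi^{-1}(U,W)$ is empty.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The case $W\ne T'$ is Lemma~\ref{le:vanishing}.
  The space $\Ext(T',P/U)^*\cong\Hom(P/U,\tau T')$ is zero if $f(U)\ne0$ and one-dimensional if $f(U)=0$.
  This completes (1).
  In case (2), it shows that the surjection $\Ext(T',P)\to\Ext(T',P/U)$ is a map of one-dimensional spaces, hence bijective.
  As \eqref{eq:pruning} does not split, neither does $0\to P/U\to T/U\to T'\to0$.
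  But any $N\in\Psi^{-1}(U,T')$ would give a complement $N/U$ to $P/U$.
\end{proof}

Call a morphism $\pi:X\to X'$ \emph{cellular} if $\{N\in\Gr(X)\mid\pi(N)\in Z\}$ is paved for every paved subset $Z\subset\Gr(X')$.
Isomorphisms are cellular, and so are composites of cellular morphisms.
\begin{theorem}
  \label{thm:simple}
  Assume that $Q$ has no parallel arrows.
  For every $k\ge0$, the following hold.
  \begin{enumerate}
    \item All prunings of level $k$ are cellular.
    \item All varieties $\Gr\big(T_k(a,J)\big)$ are paved.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We prove both statements together by induction on $k$.
  Take a pruning \eqref{eq:pruning} of level $k$ and let $f$ span $\Hom(P,\tau T')$.
  We first check that
  \[\Gr(P)\qquad\text{and}\qquad\Gr(P)_f:=\{U\in\Gr(P)\mid f(U)\ne0\}\]
  are paved.
  For $k\le1$, the representation $P$ is simple or a star, so its spaces have dimension at most one and both sets are finite.
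  For $k\ge2$, the representations $P$ and $\tau T'$ are truncated preprojectives of levels $k-1$ and $k-2$.
  By induction, $\Gr(P)$ and $\Gr(\tau T')\setminus\{0\}$ are paved.
  By induction and Lemma~\ref{le:generator}, the morphism $f$ is cellular, so $\Gr(P)_f$ is paved as well.

  Now let $Z\subset\Gr(T')$ be paved.
  Since $T'$ is an isolated point of $\Gr(T')$, the set
  \[Z^\circ=\Big(\Gr(P)\times\big(Z\setminus\{T'\}\big)\Big)\sqcup\Big(\Gr(P)_f\times\big(Z\cap\{T'\}\big)\Big)\]
  is paved.
  By Lemma~\ref{le:fibers}(2), we have $\{N\in\Gr(T)\mid\pi(N)\in Z\}=\Psi^{-1}(Z^\circ)$.
  This set is paved by Lemma~\ref{le:fibers}(1) and Corollary~\ref{cor:CC}, which proves (1).

  For $k=0$, the variety in (2) is finite.
  For $k\ge1$, choose $\beta\in J$.
  By (1), a composite of prunings $T_k(a,J)\to T_k(a,\{\beta\})$ is cellular.
  By \eqref{eq:shift}, its target is a truncated preprojective of level $k-1$, so $\Gr\big(T_k(a,\{\beta\})\big)$ is paved.
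  Its preimage $\Gr\big(T_k(a,J)\big)$ is therefore paved too.
\end{proof}

A second application of Proposition~\ref{pro:lifting} allows parallel arrows.
\begin{theorem}
  \label{thm:general}
  Let $Q$ be any quiver as in Section~\ref{sec:reps} and let $T=T_k(a,J)$.
  Then every $\Gr_\bfe(T)$ has a cell decomposition.
\end{theorem}
\begin{proof}
  We may assume that $T$ is a representation of $Q$ rather than $Q^{op}$.
  Choose $w$ so that parallel arrows have distinct weights, and note that $(Q^w)^{op}=(Q^{op})^{-w}$.
  The functor $F$ commutes with $\Sigma$, because the map defining $(\Sigma FX)_c$ at a source $c$ is the direct sum of the maps defining the spaces $(\Sigma X)_{(c,i)}$.
  Moreover, $S(a,J)$ is the image under $F$ of a star at $(a,0)$.
  Hence $T\cong F\hat T$ for a truncated preprojective $\hat T$ of $Q^w$.

  This gives a grading of $T$ with $\ini T=\hat T$, and $\Gr(\hat T)$ is paved by Theorem~\ref{thm:simple}.
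  For every $L\in\Gr(\hat T)$ we have $\Ext(FL,T/FL)=0$, trivially if $L=\hat T$ and by Lemma~\ref{le:vanishing} otherwise.
  In view of \eqref{eq:graded ext}, Proposition~\ref{pro:lifting} applies to $Z=\Gr(\hat T)$ and shows that $\Gr(T)$ is paved.
\end{proof}

It remains to read off the statements of \cite{rw}.
The universal cover $\widetilde{K(n)}$ is a disjoint union of $n$-regular trees with bipartite orientation.
Let $a$ be one of its vertices, with arrows $\beta_1,\ldots,\beta_n$ joining it to $b_1,\ldots,b_n$.
For $I\subsetneq\{1,\ldots,n\}$, the lifted truncated preprojective $\tilde P_{m+1}^I$ of \cite{rw} is the quotient of $\tilde P_{m+1}=\Sigma^{m-1}S(a,E(a))$ by its subrepresentations $\Sigma^{m-1}S_{b_i}$, $i\in I$.
\begin{theorem}
  \label{thm:kronecker}
  Let $n\ge2$ and $m\ge1$.
  All quiver Grassmannians of the following representations have cell decompositions:
  \begin{enumerate}
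    \item the indecomposable preprojective and preinjective representations of $K(n)$ and of $\widetilde{K(n)}$;
    \item the representations $P_{m+1}^V$ for $V\subsetneq\Hom(P_m,P_{m+1})$ and $\tilde P_{m+1}^I$ for $I\subsetneq\{1,\ldots,n\}$;
    \item the indecomposable representations of $K(n)$ of dimension vector $(p,q)$ or $(q,p)$, where $(p,q)=d(m,r)$ and $0\le r<n$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  An indecomposable preprojective has the form $\Sigma^kS_b$, so by \eqref{eq:shift} it is simple or a truncated preprojective.
  As $\Sigma$ is right exact, we have $\tilde P_{m+1}^I\cong T_{m-1}(a,\{\beta_i\mid i\notin I\})$.
  By Lemma~\ref{le:kronecker}, the representations $P_{m+1}^V$ and the indecomposables of dimension vector $d(m,r)$ have the same quiver Grassmannians as some $T_{m-1}(2,J)$.
  Theorem~\ref{thm:general} settles these cases.
  The remaining representations are duals of these, and taking annihilators gives $\Gr_\bfe(X^*)\cong\Gr_{\udim X-\bfe}(X)$.
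\end{proof}

The extension to direct sums obtained in \cite{rw} follows as well.
\begin{corollary}
  If $X$ is a direct sum of exceptional representations of $K(n)$, for instance a rigid representation, then every $\Gr_\bfe(X)$ has a cell decomposition.
\end{corollary}
\begin{proof}
  List the exceptional representations as $P_1,P_2,\ldots,I_2,I_1$.
  It is standard that $\Ext(Y,Y')=0$ unless $Y'$ comes strictly before $Y$.
  Write $X=X'\oplus X''$, where $X''$ is an indecomposable summand which comes earliest in the list.
  Then $\Ext(X'',X')=0$.
  By \eqref{eq:surjective}, the vanishing required in Corollary~\ref{cor:CC} holds on all of $\Gr(X')\times\Gr(X'')$, and we conclude by induction on the number of summands.
\end{proof}

\begin{example}
  Each cell in Proposition~\ref{pro:lifting} lifts to exactly one cell, so the proof also counts them.
  Take $n=3$ and prunings of level $1$ on $K(3)^w$, with $w(\alpha_i)=i$.
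  Here $P$ is a star with three arrows.
  It has $9$ subrepresentations, $4$ of which lie in the kernel of $f$.
  The representation $T_1(a,\{\beta\})$ is a star with two arrows and has $5$ subrepresentations.
  Thus $\Gr\big(T_1(a,J)\big)$ has $9\cdot5-4=41$ cells for $|J|=2$ and $9\cdot41-4=365$ cells for $|J|=3$.
  Hence $\Gr(P_3)$ has $365$ cells, in agreement with the solution $1,1,2,9,365,\ldots$ of the exchange relation $x_{i-1}x_{i+1}=x_i^3+1$.
\end{example}

\end{document}
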